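\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CH}{\operatorname{CH}\nolimits}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Niveau, motives and fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $f : X \to B$ be a morphism of quasi-projective varieties, of
dimensions $d_X$ and $d_B$, over a field $k$, and let $\Omega$ be a
universal domain containing $k$. Chow groups have rational
coefficients. Suppose for a moment that $X$ and $B$ are smooth
projective, that $f$ is flat, and that $\CH_l(X_b)=\Q$ for all
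$0\leq l<n$ and all $b \in B(\Omega)$. Vial \cite[Theorem 4.2]{Vial}
proved that the Chow motive of $X$ then splits as
\begin{equation}\label{E:vial}
  \h(X) \cong \bigoplus_{i=0}^{d_X-d_B} \h(B)(i) \oplus (Z,r,n),
\end{equation}
with $Z$ smooth projective of dimension $d_X-2n$. We study what
becomes of this theorem when $f$ is arbitrary and the Chow groups of
its fibres are of arbitrary size. Size is measured by Laterveer's
niveau \cite{Laterveer}: the group $\CH_l(X)$ has \emph{niveau
$\leq \nu$} if $\CH_l(X_\Omega)$ is supported on a closed subset of
$X$ of dimension $\leq l+\nu$. Niveau $0$ amounts to $\CH_l(X_\Omega)$
being finite-dimensional.

The introduction of \cite{Vial} asks whether the Chow groups of $X$
have niveau $\leq d_B+\nu$ as soon as those of all the fibres have
niveau $\leq \nu$. Three cases are proved there, for complex
projective morphisms and $\nu=0$: the Chow groups of the fibres are
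$\Q$; or $B$ is a curve; or $f$ has finitely many singular fibres and
the lower Chow groups of almost all fibres are $\Q$ \cite[Theorems
6.10, 6.12, 6.13]{Vial}. Our first result, Theorem \ref{T:niveau},
answers the question in full. For every morphism $f$, over every field,
\begin{equation}\label{E:niveau}
\begin{gathered}
  \CH_i(X_b) \text{ has niveau} \leq \nu \text{ for all } i \leq l
  \text{ and all } b \in B(\Omega) \\
  \Longrightarrow \quad \CH_l(X) \text{ has niveau} \leq d_B+\nu .
\end{gathered}
\end{equation}
No properness, flatness or smoothness is required, and the bound is
optimal.

A bound on the niveau concerns the support of cycles. It does not
obviously say that these cycles are parametrised by varieties of small
dimension, which is what one needs in order to control a motive. The
two notions are known to agree in niveau $\leq 1$ \cite{VialProj}. In
niveau $2$, the comparison is left open in \cite[Remark 7.2]{Vial},
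even for cohomology. Our second result, Theorem \ref{T:param}, is that
they always agree. For $X$ smooth projective and $\mu\leq d_X$, it
says that $\CH_0(X), \ldots, \CH_{n-1}(X)$ have niveau $\leq \mu$ if
and only if
\begin{equation}\label{E:summand}
  \h(X) \quad \text{is a direct summand of} \quad
  \bigoplus_{i=0}^{d_X-\mu} \h(Y)(i) \oplus \h(Z)(n)
\end{equation}
for some smooth projective varieties $Y$ and $Z$ of dimensions $\mu$
and $d_X-2n$. The proof raises the usual decomposition of the diagonal
to the power $n+1$ and applies the pigeonhole principle.

These two results combine into the following extension of Vial's
theorem. Let $X$ be smooth projective, and disregard the fibres over
any closed subset of $B$ whose preimage has codimension $\geq n$ in
$X$.
\begin{itemize}
\item If the remaining fibres have $\CH_l$ of niveau $\leq \nu$ for
  $l<n$, then \eqref{E:summand} holds with $\mu=\min(d_B+\nu,d_X)$
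  (Theorem \ref{T:main}).
\item If they have $\CH_l=\Q$ for $l<n$, if $B$ is smooth and if $f$
  is surjective, then \eqref{E:vial} itself holds, whether or not $f$
  is flat (Theorem \ref{T:exact}).
\end{itemize}
One would like \eqref{E:summand} to refine to an isomorphism
$\h(X) \cong \bigoplus_i (Y,p_i,i) \oplus (Z,r,n)$. We prove this for
$\mu \leq 2$. For larger $\mu$ we obtain it only by assuming Kimura's
finite-dimensionality conjecture, either for $X$ or in dimension
$<\mu$. This is the only conditional statement of the paper.

Section \ref{S:appl} gives some consequences for conjectures on
algebraic cycles. For example, a smooth projective variety fibred over
a surface by varieties with finite-dimensional Chow groups has a Murre
decomposition. Over a complex threefold, such a variety satisfies the
Hodge conjecture. There is no condition on the dimension of the fibres
or on the way they degenerate.

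Our basic tool is the decomposition of the diagonal of Bloch--Srinivas
\cite{BS}, in the iterated form of Paranjape \cite{Paranjape} and
Laterveer \cite{Laterveer}. Bondarko and Sosnilo \cite{BoSo} extended
it to singular and open varieties by means of weight structures. We
use an elementary version which can be spread out in families. The
passage from spanning correspondences to direct summands, including
the use of transposition to bound the dimension of $Z$, is due to Vial
\cite{VialCK,VialAb}. Since \cite{Vial}, finer decompositions have
been found for particular morphisms: by Bouali \cite{Bouali} for
quadric bundles, by Jiang \cite{Jiang} for projectivisations of
sheaves, and by Cavicchi, D\'eglise and Nagel \cite{CDN} for smooth
families with Tate fibres and for quadric bundles with suitable
degenerations. These works identify the summands, which we do not
attempt. They use the geometry of the fibres or the smoothness of $f$,
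whereas we only use the first $n$ Chow groups of the fibres.

\subsection*{Notations.}
A variety is a quasi-projective scheme over a field. Smooth projective
varieties are equidimensional but may be disconnected or empty, and a
variety of negative dimension is empty. A universal domain is an
algebraically closed field of infinite transcendence degree over its
prime field. If $f : X \to B$ is a morphism and $D$ is a $B$-scheme,
we put $X_D = X\times_B D$. We say that $\CH_l(X)$ is \emph{supported}
on a closed subset $V\subseteq X$ if $\CH_l(V_\Omega) \to
\CH_l(X_\Omega)$ is onto. Equivalently, $\CH_l((X\setminus
V)_\Omega)=0$.

Motives are covariant, as in \cite{Vial}. Thus
$$\operatorname{Hom}\big(\h(Y')(i'),\h(Y)(i)\big)
= \CH_{d_{Y'}+i'-i}(Y'\times Y), \qquad
\CH_l\big(\h(Y)(i)\big)=\CH_{l-i}(Y),$$
and $(Y,p,i)$ is the image of an idempotent $p$ on $\h(Y)(i)$. The
graph of a morphism $g$ is $\Gamma_g$, and ${}^t\gamma$ is the
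transpose of $\gamma$.

\section{Correspondences with values in an arbitrary variety}

Two reductions are in force in the proofs. First, the data of each
statement descend to a finitely generated subfield of $k$. This
changes neither $B(\Omega)$ nor the fibres $X_b$, and our conclusions
persist under extension of the ground field. So we may assume that
$\Omega$ has infinite transcendence degree over $k$. Secondly, we may
replace $k$ by its perfect closure. Indeed, this changes neither
closed subsets nor Chow groups. Moreover, a smooth projective variety
over the perfect closure has the same motive as its Frobenius twists,
and these are eventually defined over $k$. By de Jong \cite{dJ}, every
irreducible projective variety over $k$ then has a smooth projective
alteration.

We use freely that proper surjective morphisms induce surjections on
Chow groups, and that field extensions induce injections.

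Let $Y$ be smooth projective and let $F$ be any variety. A
\emph{correspondence} $\gamma : \h(Y)(i) \to F$ is an element of
$\CH_{d_Y+i}(Y\times F)$. If $\alpha : \h(Y')(i') \to \h(Y)(i)$ is a
morphism of motives, we put
$$\gamma\circ\alpha = (p_{Y'\times F})_*\,\delta_Y^!(\alpha\times\gamma),$$
where $\delta_Y^!$ is the refined Gysin map of the diagonal of $Y$;
see \cite[\S 6.2 and Remark 16.1]{Fulton}. This composition is
associative. It commutes with field extensions, and with proper
pushforward and flat pullback in $F$. For a morphism $g : Y \to Y'$ of
smooth projective varieties, $\gamma\circ{}^t\Gamma_g = (g\times
\id)_*\gamma$. Taking $Y'$ to be a point gives an action $\gamma_* :
\CH_{l-i}(Y)\to \CH_l(F)$. These definitions extend additively to
correspondences $N \to F$, where $N$ is a finite direct sum of motives
$\h(Y)(i)$.

\begin{lemma}\label{L:support}
A morphism $\alpha:\h(Y')(i') \to \h(Y)(i)$ factors through
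$\h(T)(i)$ for some smooth projective variety $T$ of dimension
$d_{Y'}+i'-i$.
\end{lemma}

\begin{proof}
Write $\alpha=\sum c_j[C_j]$, where the $C_j\subseteq Y'\times Y$ are
integral of dimension $d_{Y'}+i'-i$. Let $T_j\to C_j$ be a smooth
projective alteration, of degree $m_j$, with projections $p'_j$ and
$p_j$ to $Y'$ and $Y$. Then $\alpha=\sum
\frac{c_j}{m_j}\,\Gamma_{p_j}\circ{}^t\Gamma_{p'_j}$, and we take
$T=\coprod T_j$.
\end{proof}

\begin{lemma}\label{L:cover}
Let $F$ be a variety and let $d\geq \dim F$. There are a smooth
projective variety $P$ of dimension $d$, an open subset $P^\circ
\subseteq P$ and a proper surjective morphism $P^\circ\to F$. The
graph of any such morphism defines a correspondence $\pi : \h(P)\to
F$, through which every correspondence $N\to F$ factors. In particular,
$\pi_*$ is surjective on Chow groups, also after any field extension.
\end{lemma}

\begin{proof}
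For each irreducible component of $F$, take a smooth projective
alteration of a projective closure and multiply it by a projective
space so as to reach dimension $d$. The disjoint union is $P$, and
$P^\circ$ is the union of the preimages of the components. The graph
is proper over $F$, hence closed in $P\times F$. Composition with
$\pi$ is the map
$$\CH_*(Y\times P)\longrightarrow \CH_*(Y\times P^\circ)
\longrightarrow \CH_*(Y\times F)$$
given by restriction and proper pushforward. Both arrows are onto.
\end{proof}

The next lemma is the argument of \cite{BS,Paranjape,Laterveer}. We
check that it does not need the target to be smooth or proper.

\begin{lemma}\label{L:BS}
For $0\leq j<n$, let $\gamma_j : N_j\to F$ be a correspondence such
that $(\gamma_j)_* : \CH_j(N_{j,\Omega})\to \CH_j(F_\Omega)$ is onto.
Let $P$ be smooth projective of dimension $d$. Then any correspondence
$\pi:\h(P)\to F$ can be written as
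$$\pi=\sum_{j=0}^{n-1}\gamma_j\circ\alpha_j\circ\beta_j+g\circ\beta_n .$$
Here $\beta_j:\h(P)\to\h(W_j)(j)$, $\alpha_j:\h(W_j)(j)\to N_j$ and
$g:\h(W_n)(n)\to F$, and $W_j$ is smooth projective of dimension
$d-j$.
\end{lemma}

\begin{proof}
For $n=0$, take $W_0=P$, $\beta_0=\id$ and $g=\pi$. By induction, it
suffices to write a given $g:\h(W)(j)\to F$, with $W$ connected and
$j<n$, as the sum of a correspondence $\gamma_j\circ\alpha$ and of one
which factors through some $\h(W')(j+1)$ with $d_{W'}=d_W-1$.

Embed $K=k(W)$ in $\Omega$ over $k$, and let $g_K\in\CH_j(F_K)$ be the
restriction of $g$. Over $\Omega$, this class is $(\gamma_j)_*y$ for
some $y$. Both $y$ and this relation are defined over a smooth variety
over a finite extension of $K$. We specialise at a closed point, push
forward to $K$ and divide by the degree. This gives
$g_K=(\gamma_j)_*y'$ with $y'\in\CH_j(N_{j,K})$.

Extend $y'$ to a morphism $\alpha:\h(W)(j)\to N_j$. The class
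$g-\gamma_j\circ\alpha$ vanishes on $F_K$, so it comes from $D\times
F$ for some divisor $D\subset W$. Let $\iota : W'\to W$ be the disjoint
union of smooth projective alterations of the components of $D$. Then
$$g-\gamma_j\circ\alpha=(\iota\times\id)_*g'=g'\circ{}^t\Gamma_\iota$$
for some $g'\in\CH_{d_W+j}(W'\times F)$, that is, for some
$g':\h(W')(j+1)\to F$.
\end{proof}

\section{On the Chow groups of the total space}

We treat the support of Chow groups as a vanishing property of the
complement. The vanishing of the first Chow groups passes to open
subsets. It also passes from the fibres to the total space, and from
the generic fibre to nearby fibres.

\begin{lemma}\label{L:local}
Let $U\to S$ be a morphism of varieties over any field. If
$\CH_i(U_s)=0$ for all $i\leq l$ and all points $s$ of the scheme $S$,
then $\CH_i(U)=0$ for all $i\leq l$.
\end{lemma}

\begin{proof}
Let $C\subseteq U$ be integral of dimension $i\leq l$. Let $D$ be the
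closure of its image in $S$, with generic point $s$. The class of
$C_s$ in $\CH_{i-\dim D}(U_s)$ is zero. Hence $C$ is rationally
equivalent on $U_D$ to a cycle lying over a proper closed subset of
$D$. We conclude by induction on $\dim D$.
\end{proof}

In the next two propositions, $k$ is perfect and $\Omega$ has infinite
transcendence degree over $k$.

\begin{proposition}\label{P:spread}
Let $U\to S$ be a morphism of varieties with $S$ integral, and let
$b\in S(\Omega)$ lie over the generic point. Assume that
$\CH_i(U_b)=0$ for all $i\leq l$. Then there is a dense open subset
$S^\circ\subseteq S$ such that $\CH_i(U_s)=0$ for all $i\leq l$ and
all points $s$ of $S^\circ$ with values in any field.
\end{proposition}

\begin{proof}
Let $K$ be the algebraic closure of $k(S)$ in $\Omega$. We apply Lemma
\ref{L:cover} to $U_K$, and then Lemma \ref{L:BS} over $K$ with all
$N_j=0$. We obtain a proper surjective morphism $P^\circ\to U_K$ whose
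graph $\pi$ satisfies
\begin{equation}\label{E:factor}
\pi=g\circ\beta, \qquad \beta:\h(P)\to\h(W)(l+1), \quad
g:\h(W)(l+1)\to U_K .
\end{equation}

These data are defined over a finite extension of $k(S)$. They
therefore extend over a smooth integral $k$-variety $S'$ which is
dominant and generically finite over $S$. After shrinking $S'$, we may
assume that $P$ and $W$ are smooth projective over $S'$, that $P^\circ$
is open in $P$, and that $P^\circ\to U_{S'}$ is proper and surjective.
We may also assume that $\pi=g\circ\beta$ holds in
$\CH_*(P\times_{S'}U_{S'})$, where the composition is defined by the
diagonal of $W$ over $S'$.

Let $s'$ be a point of $S'$ with values in a field $L$. It is a
rational point of the smooth variety $S'_L$, so it defines refined
Gysin maps. These commute with the composition of correspondences
\cite[Theorems 6.2, 6.4 and 6.5]{Fulton}. As $P^\circ$ is smooth over
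$S'$, they send $\pi$ to the graph $\pi_{s'}$ of $P^\circ_{s'}\to
U_{s'}$. Thus \eqref{E:factor} holds on the fibre at $s'$.

For $i\leq l$, the map $(\pi_{s'})_*:\CH_i(P_{s'})\to\CH_i(U_{s'})$ is
onto by Lemma \ref{L:cover}. It also factors through
$\CH_{i-l-1}(W_{s'})=0$. Hence $\CH_i(U_{s'})=0$. Finally, let
$S^\circ$ be a dense open subset of $S$ contained in the image of
$S'$. Any field-valued point of $S^\circ$ lifts to $S'$ after a finite
extension, and the proposition follows.
\end{proof}

For zero-cycles on smooth projective fibres, the following statement
is close to \cite[Proposition 2.4]{Vial}.

\begin{proposition}\label{P:generic}
Let $f:X\to B$ be a morphism with $B$ integral, and let $b\in
B(\Omega)$ lie over the generic point. Assume that
$\CH_0(X_b),\ldots,\CH_l(X_b)$ are supported on a closed subset of
dimension $\leq v$. Then there are a dense open subset $B'\subseteq B$
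and a closed subset $V\subseteq X_{B'}$ of dimension $\leq v+d_B$ such
that $\CH_i(X_s\setminus V_s)=0$ for all $i\leq l$ and all
field-valued points $s$ of $B'$.
\end{proposition}

\begin{proof}
The given closed subset of $X_b$ is defined over a subfield of
$\Omega$ which is finitely generated over $k(B)$. This subfield is the
function field of an integral variety $T$ dominating $B$. After
shrinking $T$, the subset extends to a closed subset
$\mathcal V\subseteq X_T$ whose fibres over $T$ have dimension $\leq
v$. By Proposition \ref{P:spread}, we may shrink $T$ further so that
$\CH_i(X_t\setminus\mathcal V_t)=0$ for all $i\leq l$ and all
field-valued points $t$ of $T$.

Let $T'\subseteq T$ be the closure of a closed point of the generic
fibre of $T\to B$. Over a suitable dense open subset $B'\subseteq B$,
the morphism $T'\to B$ is finite and surjective. Let $V$ be the image
of $\mathcal V_{T'}$ in $X_{B'}$. It is closed, of dimension $\leq
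v+d_B$. A field-valued point $s$ of $B'$ lifts, after a finite
extension, to a point $t$ of $T'$. The corresponding base change of
$X_s\setminus V_s$ is open in $X_t\setminus\mathcal V_t$. So its Chow
groups vanish in dimension $\leq l$, and the same holds for
$X_s\setminus V_s$.
\end{proof}

We can now prove \eqref{E:niveau}.

\begin{theorem}\label{T:niveau}
Let $f:X\to B$ be any morphism of varieties over a field $k$, and let
$l,\nu\geq 0$. Assume that $\CH_i(X_b)$ has niveau $\leq\nu$ for all
$i\leq l$ and all $b\in B(\Omega)$. Then $\CH_l(X)$ has niveau $\leq
d_B+\nu$.

More precisely, there is a closed subset $V\subseteq X$ of dimension
$\leq l+d_B+\nu$ such that $\CH_i(X_D\setminus V_\Omega)=0$ for all
$i\leq l$ and all closed subsets $D\subseteq B_\Omega$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:local}, applied over $\Omega$, it is enough to find
$V$ of dimension $\leq l+d_B+\nu$ such that $\CH_i(X_s\setminus
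V_s)=0$ for all $i\leq l$ and all field-valued points $s$ of $B$. We
may assume that $B$ is reduced, and we argue by Noetherian induction
on $B$. The case $B=\emptyset$ is trivial.

Otherwise, choose a nonempty irreducible open subset of $B$ and an
$\Omega$-point $b$ over its generic point. The groups
$\CH_0(X_b),\ldots,\CH_l(X_b)$ are all supported on one closed subset
of dimension $\leq l+\nu$. Proposition \ref{P:generic} gives a
nonempty open subset $B'\subseteq B$ and a suitable $V'\subseteq
X_{B'}$. The induction hypothesis gives a suitable $V''\subseteq
X_{B\setminus B'}$. Since the required vanishing passes to open
subsets, $V=\overline{V'}\cup V''$ has the desired property.
\end{proof}

If $X$ is smooth and $f$ is proper, some of the fibres are irrelevant.
For $l=0$ and $\nu\leq 1$, the following goes back to \cite[Theorem
1.7]{VialCK}.

\begin{corollary}\label{C:codim}
Let $f:X\to B$ be proper, with $X$ smooth and equidimensional. Let
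$B^\circ\subseteq B$ be an open subset such that $X\setminus
X_{B^\circ}$ has codimension $>l$ in $X$. If $\CH_i(X_b)$ has niveau
$\leq\nu$ for all $i\leq l$ and all $b\in B^\circ(\Omega)$, then
$\CH_l(X)$ has niveau $\leq d_B+\nu$.
\end{corollary}

\begin{proof}
Let $V\subseteq X_{B^\circ}$ be given by Theorem \ref{T:niveau} for
$X_{B^\circ}\to B^\circ$. By Chow's moving lemma \cite{Roberts}, any
class in $\CH_l(X_\Omega)$ is represented by a cycle $z$ whose support
does not meet $(X\setminus X_{B^\circ})_\Omega$. The image $D$ of this
support is closed in $B_\Omega$ and contained in $B^\circ_\Omega$. As
$\CH_l(X_D\setminus V_\Omega)=0$, the cycle $z$ is rationally
equivalent, on the closed subset $X_D$ of $X_\Omega$, to a cycle on
$V_\Omega \cap X_D$. So $\CH_l(X)$ is supported on $\overline V$.
\end{proof}

\begin{remark}
The bound improves when the fibres of large niveau are rare. Suppose
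that $B$ is a finite union of locally closed subsets $B_\alpha$, and
that the hypothesis of Theorem \ref{T:niveau} holds over $B_\alpha$
with $\nu=\nu_\alpha$. Applying the theorem to each $B_\alpha$ shows
that $\CH_l(X)$ has niveau $\leq\max_\alpha(\dim B_\alpha+\nu_\alpha)$.
\end{remark}

\begin{remark}
The hypothesis on $\CH_i(X_b)$ for $i<l$ cannot be dropped. Let
$X\to\PP^1$ be the total space of a Lefschetz pencil of hyperplane
sections of a very general complex quintic threefold. Each fibre is a
regular surface with at most one node, so its $\CH_1$ has niveau $0$.
If $\CH_1(X)$ had niveau $\leq1$, it would be supported on a surface,
and would therefore be finite-dimensional modulo algebraic
equivalence. This contradicts Clemens' theorem \cite{Clemens}.
\end{remark}

\section{On the motive of varieties with Chow groups of small niveau}

The new implication in the following theorem is $(1)\Rightarrow(2)$.
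The implication $(2)\Rightarrow(3)$ follows \cite{VialCK,VialAb}.

\begin{theorem}\label{T:param}
Let $F$ be a variety over a field $k$, and let $n\geq1$ and
$\mu\geq0$. The following statements are equivalent.
\begin{enumerate}
\item The group $\CH_l(F)$ has niveau $\leq\mu$ for all $l<n$.
\item There are a smooth projective variety $Y$ of dimension $\mu$ and
  a correspondence $\gamma:\bigoplus_{i=0}^{n-1}\h(Y)(i)\to F$ such
  that
  $$\gamma_*:\bigoplus_{i=0}^{n-1}\CH_{l-i}(Y_\Omega)\longrightarrow
  \CH_l(F_\Omega)$$
  is onto for all $l<n$.
\end{enumerate}
If $F$ is smooth projective of dimension $d\geq\mu$, they are also
equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item There are smooth projective varieties $Y$ and $Z$, of dimensions
  $\mu$ and $d-2n$, such that $\h(F)$ is a direct summand of
  $\bigoplus_{i=0}^{d-\mu}\h(Y)(i)\oplus\h(Z)(n)$.
\end{enumerate}
\end{theorem}

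\begin{proof}
$(2)\Rightarrow(1)$. Only the components of $\gamma$ with $i\leq l$
contribute to $\CH_l$. They are cycles on $Y\times F$ of dimension
$\mu+i\leq\mu+l$. The group $\CH_l(F)$ is supported on the union of
the images of their supports in $F$.

$(1)\Rightarrow(2)$. For $j<n$, the group $\CH_j(F)$ is supported on a
closed subset of dimension $\leq j+\mu$. Applying Lemma \ref{L:cover}
to that subset, we get a smooth projective variety $V_j$ of dimension
$j+\mu$ and a correspondence $\gamma_j:\h(V_j)\to F$ which is onto on
$\CH_j$ over $\Omega$. Let $\pi:\h(P)\to F$ be given by Lemma
\ref{L:cover} for $F$. By Lemma \ref{L:BS},
$$\pi=\sum_{j=0}^{n-1}\gamma_j\circ\alpha_j\circ\beta_j+g\circ\beta_n,
\qquad \beta_j:\h(P)\to\h(W_j)(j).$$
By Lemma \ref{L:cover} again, we can write $\gamma_j=\pi\circ\gamma_j'$
and $g=\pi\circ g'$. Define endomorphisms of $\h(P)$ by
$$E_j=\gamma_j'\circ\alpha_j\circ\beta_j \quad (0\leq j<n), \qquad
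E_n=g'\circ\beta_n, \qquad E=E_0+\cdots+E_n .$$
Then $\pi=\pi\circ E$, and consequently
$$\pi=\pi\circ E^{n+1}.$$

Expand $E^{n+1}$ as a sum of words of length $n+1$ in
$E_0,\ldots,E_n$. A word which contains $E_n$ factors through
$\h(W_n)(n)$, so it acts as zero on $\CH_l(P_\Omega)$ for $l<n$. Any
other word contains some letter $E_j$, with $j<n$, at least twice. It
thus has a subword $E_j\circ w\circ E_j$, where $w$ may be the
identity, and so it factors through
$$\beta_j\circ w\circ\gamma_j' \ :\ \h(V_j)\longrightarrow\h(W_j)(j).$$
This morphism is a cycle of dimension $\dim V_j-j=\mu$. By Lemma
\ref{L:support}, it factors through $\h(T)(j)$ for a smooth projective
variety $T$ of dimension $\mu$.

Let $Y$ be the disjoint union of these varieties $T$, one for each
word not containing $E_n$. We have shown that
$\pi=\gamma\circ\alpha+\rho$, where $\gamma$ has source
$\bigoplus_{i<n}\h(Y)(i)$ and $\rho$ acts as zero on
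$\CH_l(P_\Omega)$ for $l<n$. Since $\pi_*$ is onto, so is $\gamma_*$
in these degrees.

$(2)\Rightarrow(3)$. Put $m=\min(n,d-\mu)$ and
$N=\bigoplus_{i<m}\h(Y)(i)$. The restriction of $\gamma$ to $N$ is
onto on $\CH_l$ for $l<m$. Lemma \ref{L:BS}, applied to the identity
of $\h(F)$, gives
$$\id=a+g\circ\beta, \qquad \beta:\h(F)\to\h(W)(m),$$
where $a$ factors through $N$ and $W$ has dimension $d-m$. If
$m=d-\mu$, then $W$ has dimension $\mu$, and (3) holds for $Y\sqcup W$
and $Z=\emptyset$.

Otherwise $m=n$. Composing the above identity with its transpose, we
get
$$\id=a+g\circ\beta\circ{}^ta+g\circ(\beta\circ{}^t\beta)\circ{}^tg .$$
The morphism ${}^ta$ factors through $\bigoplus_{i<n}\h(Y)(d-\mu-i)$.
The morphism $\beta\circ{}^t\beta:\h(W)\to\h(W)(n)$ is a cycle of
dimension $d-2n$. By Lemma \ref{L:support}, it factors through
$\h(Z)(n)$ with $Z$ of dimension $d-2n$. Hence (3) holds for $Y\sqcup
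Y$ and $Z$.

$(3)\Rightarrow(2)$. The motives $\h(Z)(n)$ and $\h(Y)(i)$, for $i\geq
n$, have no Chow groups in degrees $l<n$. So the projection onto
$\h(F)$, restricted to the other summands, satisfies (2).
\end{proof}

We now ask when the direct summand in (3) splits accordingly. We use
two results of Kimura \cite{Kimura}. Direct sums of twists of motives
of curves and points are finite-dimensional. Moreover, a numerically
trivial endomorphism of a finite-dimensional motive is nilpotent.

\begin{proposition}\label{P:split}
Let $F$ be smooth projective of dimension $d$, and assume that it
satisfies condition $(3)$ of Theorem \ref{T:param}. If $\mu\leq2$,
then, after enlarging $Z$ if necessary, there are idempotents $p_i$
and $r$ such that
$$\h(F)\cong\bigoplus_{i=0}^{d-\mu}(Y,p_i,i)\oplus(Z,r,n).$$
The same holds for any $\mu$ if $F_\Omega$ is Kimura
finite-dimensional, or if all smooth projective $\Omega$-varieties of
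dimension $<\mu$ are.
\end{proposition}

\begin{proof}
Call an endomorphism \emph{algebraic} if it is a root of a nonzero
polynomial over $\Q$. This can be checked over $\Omega$. Endomorphisms
of a finite-dimensional motive are algebraic, because they form a
finite-dimensional algebra modulo numerical equivalence. An
endomorphism $s\circ t$ which factors through such a motive is also
algebraic, since $Q(t\circ s)=0$ implies $(s\circ t)\,Q(s\circ t)=0$.

For $n\leq i\leq d-\mu-n$, the motive $\h(Y)(i)$ is a direct summand
of $\h(Y\times\PP^{d-2n-\mu})(n)$. We absorb these terms into
$\h(Z)(n)$ by enlarging $Z$. Let $N_1,\ldots,N_t$ be the remaining
terms, including $\h(Z)(n)$. For any two of them, the morphisms in at
least one direction are cycles of dimension $<\mu$. Indeed, the
relevant dimensions are
\begin{align*}
\mu+i-i' &\quad\text{for } \h(Y)(i)\to\h(Y)(i'), \quad i<i',\\
\mu+i-n &\quad\text{for } \h(Y)(i)\to\h(Z)(n), \quad i<n,\\
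d-n-i &\quad\text{for } \h(Z)(n)\to\h(Y)(i), \quad i>d-\mu-n.
\end{align*}

We show by induction on $t$ that a direct summand $M$ of $\h(F)$ which
is a direct summand of $N_1\oplus\cdots\oplus N_t$ is a direct sum of
summands of the $N_u$. Write $\id_M=a_1+\cdots+a_t$, where $a_u$
factors through $N_u$. By the above and Lemma \ref{L:support},
$$a_1^2(\id-a_1)=\sum_{u\neq1}a_1a_ua_1$$
factors through a direct sum of twists of motives of varieties of
dimension $<\mu$. Under each of our hypotheses, it follows that $a_1$
is algebraic. The finite-dimensional algebra $\Q[a_1]$ then contains
an idempotent $e$ such that $e$ is a multiple of $a_1$ and $\id-e$ is
a multiple of $\id-a_1$. Hence the image of $e$ is a direct summand of
$N_1$, and the image of $\id-e$ is a direct summand of
$N_2\oplus\cdots\oplus N_t$.
\end{proof}

\section{On the motive of a fibration}

Throughout this section, $X$ is an irreducible smooth projective
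variety over an arbitrary field $k$, and $f:X\to B$ is a morphism to a
projective variety. We fix $n\geq1$ and an open subset
$B^\circ\subseteq B$ such that
\begin{center}
$X\setminus X_{B^\circ}$ has codimension $\geq n$ in $X$.
\end{center}
One may always take $B^\circ=B$. If $f$ is flat, one may remove from
$B$ any closed subset of codimension $\geq n$. Here is our main
theorem.

\begin{theorem}\label{T:main}
Assume that $\CH_l(X_b)$ has niveau $\leq\nu$ for all $l<n$ and all
$b\in B^\circ(\Omega)$. Put $\mu=\min(d_B+\nu,d_X)$. Then there are
smooth projective varieties $Y$ and $Z$ over $k$, of dimensions $\mu$
and $d_X-2n$, such that $\h(X)$ is a direct summand of
$$\bigoplus_{i=0}^{d_X-\mu}\h(Y)(i)\oplus\h(Z)(n).$$
If $\mu\leq2$, they can be chosen so that
$\h(X)\cong\bigoplus_{i=0}^{d_X-\mu}(Y,p_i,i)\oplus(Z,r,n)$ for some
idempotents $p_i$ and $r$.
\end{theorem}

\begin{proof}
By Corollary \ref{C:codim}, the group $\CH_l(X)$ has niveau $\leq\mu$
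for all $l<n$. We conclude by Theorem \ref{T:param} and Proposition
\ref{P:split}.
\end{proof}

When the Chow groups of the fibres are $\Q$, the decomposition
\eqref{E:vial} holds as it stands. The proof is that of \cite[Theorems
3.2 and 4.2]{Vial} with two changes. Refined pullbacks take the place
of flat pullbacks, and cycles are first moved into $X_{B^\circ}$.

\begin{theorem}\label{T:exact}
Assume that $B$ is smooth, that $f$ is surjective, and that
$\CH_l(X_b)=\Q$ for all $0\leq l<n$ and all $b\in B^\circ(\Omega)$.
Then
$$\h(X)\cong\bigoplus_{i=0}^{d_X-d_B}\h(B)(i)\oplus(Z,r,n)$$
for a smooth projective variety $Z$ of dimension $d_X-2n$ and an
idempotent $r$.
\end{theorem}

\begin{proof}
Put $e=d_X-d_B$, and let $h$ denote intersection with a hyperplane
class of $X$. By \cite[Theorem 1.4 and Proposition 1.5]{Vial}, which
only require $f$ to be surjective, the morphism
$$\Phi=\bigoplus_{i=0}^{e}h^{e-i}\circ{}^t\Gamma_f \ :\
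\bigoplus_{i=0}^e\h(B)(i)\longrightarrow\h(X)$$
is an isomorphism onto the image of an idempotent $p$ with $p={}^tp$.
By \cite[Corollary 2.2]{VialCK}, a motive $(X,q,0)$ such that $q$ and
${}^tq$ act as zero on $\CH_l(X_\Omega)$ for $l<n$ is of the form
$(Z,r,n)$, with $Z$ of dimension $d_X-2n$. Taking $q=\id-p$, we are
reduced to proving that $\Phi_*$ is onto $\CH_l(X_\Omega)$ for $l<n$.
Note that $n-1\leq e$, because a general fibre has dimension $e$ and
has $\CH_{n-1}\neq0$.

We now work over $\Omega$. We have $f_*(h^e[X])=\delta[B]$ for some
integer $\delta>0$. For an integral closed subvariety $D\subseteq B$
and $0\leq j\leq e$, consider the class
$$\theta_{D,j}=h^{e-j}\big([X]\cdot_f[D]\big)\in\CH_{\dim D+j}(X_D),$$
where $\cdot_f$ is the refined product of \cite[\S 8.1]{Fulton}. Its
image in $\CH_*(X)$ is $h^{e-j}f^*[D]$, which lies in the image of
$\Phi_*$. The refined projection formula \cite[Proposition
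8.1.1]{Fulton} gives
$$f_*(h^j\theta_{D,j})=\delta[D] \quad\text{in } \CH_{\dim D}(D).$$
So the restriction of $\theta_{D,j}$ to the fibre $X_\eta$ over the
generic point $\eta$ of $D$ has nonzero degree. If $D\subseteq
B^\circ$ and $j<n$, then $\CH_j(X_\eta)=\Q$ by \cite[Lemma 2.2]{Vial},
and this restriction spans $\CH_j(X_\eta)$.

By the moving lemma, $\CH_l(X)$ is spanned, for $l<n$, by integral
closed subvarieties $C$ such that $D=f(C)$ is contained in $B^\circ$.
Put $j=l-\dim D$. For a suitable $c\in\Q$, the class
$[C]-c\,\theta_{D,j}$ vanishes on $X_\eta$. It therefore comes from
$X_{D'}$ for some closed subset $D'\subsetneq D$. By induction on
$\dim D$, the class $[C]$ lies in the image of $\Phi_*$.
\end{proof}

\begin{remark}
The bound $d_B+\nu$ in Theorems \ref{T:niveau} and \ref{T:main} is
optimal. Let $A$ and $B$ be complex abelian varieties of dimensions
$\nu$ and $d_B$, and let $X=\PP^N\times A\times B\to B$. The Chow
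groups of the fibres have niveau $\leq\nu$, and $X$ carries a nonzero
holomorphic form of degree $d_B+\nu$. Hence \eqref{E:summand} fails
for $\mu<d_B+\nu$. By Theorem \ref{T:param}, $\CH_0(X)$ has niveau
exactly $d_B+\nu$.

Nor can codimension $\geq n$ be replaced by codimension $\geq n-1$.
Blow up $\PP^1\times\PP^N$ along an abelian surface contained in one
fibre of the first projection. All the other fibres remain projective
spaces. But the blow-up has $\mathrm H^{3,1}\neq0$, so
\eqref{E:summand} fails for $n=2$ and $\mu=1$.
\end{remark}

\section{Applications}\label{S:appl}

\subsection{Varieties with small Chow groups}

Let $X$ be smooth projective of dimension $d$. A \emph{Murre
decomposition} of $X$ \cite[Definition 4.3]{Vial} is a
Chow--K\"unneth decomposition $\pi_0,\ldots,\pi_{2d}$ with two further
properties. First, $\pi_j$ acts as zero on $\CH_l(X)$ unless $2l\leq
j\leq d+l$. Secondly, the kernel of $\pi_{2l}$ on $\CH_l(X)$ is the
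subgroup of homologically trivial cycles.

The next theorem reduces questions about $X$ to questions about a
variety of dimension $\mu$. Its statements on finite-dimensionality,
the standard conjectures and the Hodge conjecture are already in
\cite[Theorem 7.1]{Vial}, in characteristic zero. A Murre
decomposition is obtained there in niveau $\leq1$.

\begin{theorem}\label{T:conj}
Let $X$ be a smooth projective variety of dimension $d\geq\mu$ over
$k$. Assume that $\CH_l(X)$ has niveau $\leq\mu$ whenever $2l<d-\mu$.
Then $\h(X)$ is a direct summand of $\h(Y\times\PP^{d-\mu})$ for some
smooth projective variety $Y$ of dimension $\mu$. In particular:
\begin{itemize}
\item If $\mu=1$, then $X$ is Kimura finite-dimensional.
\item If $\mu=2$, then $X$ has a Murre decomposition. If moreover $k$
  is finite, rational and numerical equivalence agree on $X$. If
  $k=\C$, then $X$ satisfies the standard conjectures.
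\item If $\mu=3$ and $k=\C$, then $X$ satisfies the Hodge conjecture.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $d>\mu$. Apply Theorem \ref{T:param} with
$n=\lceil(d-\mu)/2\rceil$, and note that $n\leq d-\mu$. The variety
$Z$ has dimension $\mu$ or $\mu-1$. So we can drop the term $\h(Z)(n)$
after adding $Z$ or $Z\times\PP^1$ to $Y$. This proves the first
assertion.

Finite-dimensionality, the equality of rational and numerical
equivalence, and the Hodge conjecture are inherited by twists, sums
and direct summands. They are known, respectively, for curves, for
surfaces over a finite field and for complex threefolds. The standard
conjectures are given by \cite[Theorem 7.1]{Vial}.

Finally, let $\mu=2$. Proposition \ref{P:split}, applied with $n>d$
and $Z=\emptyset$, gives $\h(X)\cong\bigoplus_{i=0}^{d-2}(Y,p_i,i)$.
Every direct summand of the motive of a surface has a Murre
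decomposition \cite[Theorem 3.5]{VialCK}. After twisting by $i$, its
$j$-th projector acts as zero on $\CH_l$ unless $2l\leq j\leq l+i+2$.
As $i+2\leq d$, the direct sum of these decompositions is a Murre
decomposition of $X$.
\end{proof}

The case $\mu=2$ shows that the whole cohomology of $X$, including the
middle degree, is motivated by a surface. This settles the point
raised in \cite[Remark 7.2]{Vial}. A Murre decomposition for $\mu=3$
would include the case of all threefolds.

\subsection{Varieties fibred by varieties with small Chow groups}

\begin{proposition}\label{P:fibred}
Let $f:X\to B$ be a morphism of projective varieties with $X$ smooth.
Assume that all the Chow groups of $X_b$ have niveau $\leq\nu$, for
all $b\in B(\Omega)$.
\begin{itemize}
\item If $d_B+\nu\leq1$, then $X$ is Kimura finite-dimensional.
\item If $d_B+\nu\leq2$, then $X$ has a Murre decomposition. Rational
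  and numerical equivalence agree on $X$ if $k$ is finite, and $X$
  satisfies the standard conjectures if $k=\C$.
\item If $d_B+\nu\leq3$ and $k=\C$, then $X$ satisfies the Hodge
  conjecture.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem \ref{T:niveau}, all the Chow groups of $X$ have niveau
$\leq d_B+\nu$. We apply Theorem \ref{T:conj} with $\mu=1$, $2$ or
$3$. If $d_X<\mu$, the assertions are classical.
\end{proof}

One can take $\nu=0$ if each fibre is a finite union of locally closed
subsets isomorphic to products of affine spaces and tori. This covers
quadrics, cellular varieties and toric varieties, singular or not. For
cellular fibres over a surface or a threefold, \cite[Proposition
7.8]{Vial} requires $f$ to have connected fibres and only finitely
many singular ones, and it requires $d_X\leq6$ or $d_X\leq7$,
respectively. None of these conditions is needed.

\subsection{Varieties fibred by intersections of quadrics}

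Theorem \ref{T:param} is also useful for singular varieties, where it
allows one to transport a bound on the niveau along a refined Gysin
map. We illustrate this with the Cayley trick, whose effect on Chow
groups is studied in \cite{Jiang}. For smooth complete intersections
of quadrics, compare \cite{BT}.

\begin{proposition}\label{P:quadrics}
Let $F\subseteq\PP^N_\Omega$ be the common zero locus of $c\geq1$
arbitrary quadratic forms $q_1,\ldots,q_c$. Then all the Chow groups
of $F$ have niveau $\leq c-1$.
\end{proposition}

\begin{proof}
Let $Q\subseteq\PP^N\times\PP^{c-1}$ be defined by $\sum t_iq_i(x)=0$.
The fibres of $Q\to\PP^{c-1}$ are quadrics or projective spaces, so
their Chow groups are finite-dimensional. By Theorems \ref{T:niveau}
and \ref{T:param}, the group $\CH_*(Q)$ is spanned by the images of
finitely many correspondences from a smooth projective variety $Y$ of
dimension $c-1$.

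Let $\mathcal K$ be the kernel of $(t_1,\ldots,t_c):\mathcal
O^c\to\mathcal O(1)$ on $\PP^{c-1}$. On $Q$, the forms $q_i$ define a
section of the bundle $\mathcal E=\mathcal O(2)\boxtimes\mathcal K$,
of rank $c-1$, with zero locus $F\times\PP^{c-1}$. The refined Gysin
map of the zero section, followed by the projection to $F$, gives a map
$$\tau:\CH_{l+c-1}(Q)\longrightarrow\CH_l(F).$$
For $z\in\CH_l(F)$, the class $\tau(z\times[\PP^{c-1}])$ is the
pushforward of $c_{c-1}(\mathcal E)\cap(z\times[\PP^{c-1}])$, which is
$(-1)^{c-1}z$. So $\tau$ is onto.

The same construction gives a map $\tau_Y:\CH_*(Y\times
Q)\to\CH_*(Y\times F)$. It satisfies
$\tau\circ\gamma_*=(\tau_Y\gamma)_*$ by \cite[Theorems 6.2 and
6.4]{Fulton}. Thus $\CH_*(F)$ is spanned by the images of finitely
many correspondences from $Y$. We conclude as in the implication
$(2)\Rightarrow(1)$ of Theorem \ref{T:param}.
\end{proof}

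Proposition \ref{P:fibred} therefore applies, with $\nu=c-1$, to any
smooth projective variety $X$ whose fibres over $B$ are each cut out
by $c$ quadrics in some projective space. Whatever its dimension, $X$
has a Murre decomposition if $d_B+c\leq3$. It satisfies the Hodge
conjecture if $k=\C$ and $d_B+c\leq4$.

\begin{thebibliography}{99}

\bibitem{BT}
M.~Bernardara and G.~Tabuada.
\newblock Chow groups of intersections of quadrics via homological
projective duality and (Jacobians of) noncommutative motives.
\newblock arXiv:1310.6020.

\bibitem{BS}
S.~Bloch and V.~Srinivas.
\newblock Remarks on correspondences and algebraic cycles.
\newblock {\em Amer. J. Math.}, 105(5):1235--1253, 1983.

\bibitem{BoSo}
M.V.~Bondarko and V.A.~Sosnilo.
\newblock Detecting effectivity of motives, their weights,
connectivity, and dimension via Chow-weight (co)homology: a ``mixed
motivic decomposition of the diagonal''.
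\newblock arXiv:1411.6354.

\bibitem{Bouali}
J.~Bouali.
\newblock Motives of quadric bundles.
\newblock arXiv:1310.2782.

\bibitem{CDN}
M.~Cavicchi, F.~D\'eglise, and J.~Nagel.
\newblock Motivic decompositions of families with Tate fibers: smooth
and singular cases.
\newblock arXiv:2007.11447.

\bibitem{Clemens}
H.~Clemens.
\newblock Homological equivalence, modulo algebraic equivalence, is
not finitely generated.
\newblock {\em Publ. Math. IH\'ES}, 58:19--38, 1983.

\bibitem{Fulton}
W.~Fulton.
\newblock {\em Intersection theory}.
\newblock Springer-Verlag, Berlin, second edition, 1998.

\bibitem{Jiang}
Q.~Jiang.
\newblock On the Chow theory of projectivizations.
\newblock {\em J. Inst. Math. Jussieu}, 22, 2023.

\bibitem{dJ}
A.J.~de Jong.
\newblock Smoothness, semi-stability and alterations.
\newblock {\em Publ. Math. IH\'ES}, 83:51--93, 1996.

\bibitem{Kimura}
S.-I.~Kimura.
\newblock Chow groups are finite dimensional, in some sense.
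\newblock {\em Math. Ann.}, 331(1):173--201, 2005.

\bibitem{Laterveer}
R.~Laterveer.
\newblock Algebraic varieties with small Chow groups.
\newblock {\em J. Math. Kyoto Univ.}, 38(4):673--694, 1998.

\bibitem{Paranjape}
K.H.~Paranjape.
\newblock Cohomological and cycle-theoretic connectivity.
\newblock {\em Ann. of Math. (2)}, 139(3):641--660, 1994.

\bibitem{Roberts}
J.~Roberts.
\newblock Chow's moving lemma.
\newblock In {\em Algebraic geometry, Oslo 1970}, pages 89--96.
Wolters-Noordhoff, Groningen, 1972.

\bibitem{Vial}
C.~Vial.
\newblock Algebraic cycles and fibrations.
\newblock {\em Doc. Math.}, 18:1521--1553, 2013.
\newblock Statement numbers refer to arXiv:1203.2650.

\bibitem{VialProj}
C.~Vial.
\newblock Projectors on the intermediate algebraic Jacobians.
\newblock {\em New York J. Math.}, 19:793--822, 2013.

\bibitem{VialCK}
C.~Vial.
\newblock Chow--K\"unneth decomposition for $3$- and $4$-folds fibred
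by varieties with trivial Chow group of zero-cycles.
\newblock {\em J. Algebraic Geom.}, 24(1):51--80, 2015.

\bibitem{VialAb}
C.~Vial.
\newblock Remarks on motives of abelian type.
\newblock {\em Tohoku Math. J. (2)}, 69(2):195--220, 2017.

\end{thebibliography}

\end{document}
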